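\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ca}{\mathfrak a}\newcommand{\cm}{\mathfrak m}
\newcommand{\cq}{\mathfrak q}\newcommand{\cd}{\mathfrak d}
\newcommand{\cO}{\mathcal O}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}\newcommand{\cB}{\mathcal B}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ann}{ann}\DeclareMathOperator{\ac}{ann.coker}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\grade}{grade}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pf}{Pf}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\lo}{ll}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
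\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title[Exact and uniform bounds on the annihilator of $T^1$]{Finite determinacy of matrices.\\ Exact and uniform bounds on the annihilator of the tangent module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $m\times(m+c)$ matrix over a commutative ring, and let $\ca$ be the annihilator of its tangent module $T^1$ for the left-right action. Belitskii and Kerner proved that $\ac(A)\subseteq\ca\subseteq\overline{I_m(A)}:\overline{I_{m-1}(A)}$ over Noetherian rings.

We remove the integral closures, over any ring, and show that the resulting upper bound is an equality if $c\le1$ and $I_m(A)$ has the expected grade. In grade at least three it is the lower bound that controls $\ca$, uniformly in $m$. Namely, $\ca^{c^2-1}\subseteq\overline{I_m(A)}$ over any Noetherian ring, and $\overline{\ca^{2c+1}}\subseteq\ac(A)$ over regular rings containing $\Q$.

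Hence, for power series in $p\ge3$ variables in characteristic zero, the right order of determinacy is bounded by a linear function of the left-right order, depending only on $c$. We also give a quadratic bound depending only on $p$, and exact formulas for (skew-)symmetric matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Let $R$ be a commutative unital ring and $A\in\Mat_{m\times n}(R)$, with $1\le m\le n$. Two groups act on such matrices: $G_r=GL(n,R)$ by right multiplication, and $G_{lr}=GL(m,R)\times GL(n,R)$ by two-sided multiplication. The first preserves the submodule $\im(A)\subseteq R^m$. The second preserves only the isomorphism class of $\coker(A)$. For (skew-)symmetric matrices one uses the congruence $G_{congr}$, $A\mapsto UAU^t$.

\subsection{The tangent module}
The first order deformations of $A$, taken modulo $G_{lr}$, form the module
\[
T^1_A:=\Mat_{m\times n}(R)\big/\{UA+AV\mid U\in\Mat_{m\times m}(R),\ V\in\Mat_{n\times n}(R)\}.
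\]
We study the ideal $\ca:=\ann(T^1_A)$. Its counterpart for $G_r$ is $\ac(A)$, the annihilator of $\coker(A)$. The main theorem of Belitskii and Kerner \cite[Theorem 2.2]{BK} gives, for Noetherian $R$,
\begin{equation}\label{Eq.BK}
\ac(A)\ \subseteq\ \ca\ \subseteq\ \overline{I_m(A)}:\overline{I_{m-1}(A)}.
\end{equation}
Here $I_j(A)$ is the ideal of $j\times j$ minors and the bar denotes integral closure.

The two ends of \eqref{Eq.BK} can be far apart. For the band matrices of Example \ref{Ex.Band} they are $\cm^m$ and $\cm$, where $\cm$ is the maximal ideal. Our aim is to locate $\ca$ between them.

\subsection{Finite determinacy}
Let $R=\Bbbk[[x_1,\dots,x_p]]$, with $\Bbbk$ a field of characteristic zero. The order of determinacy $\ord_G(A)$ is the least $d$ such that $A+\Mat_{m\times n}(\cm^{d+1})\subseteq GA$. For an ideal $I$, let $\lo(I)$ be the least $k$ with $\cm^k\subseteq I$. By \cite[\S3.11]{BK},
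\begin{equation}\label{Eq.Orders}
\begin{gathered}
\lo(\ca)-1\le\ord_{G_{lr}}(A)\le\lo(\ca),\\
\lo(\ac(A))-1\le\ord_{G_r}(A)\le\lo(\ac(A)).
\end{gathered}
\end{equation}
Both orders are finite exactly when $\coker(A)$ has finite length. So the gap between $\ca$ and $\ac(A)$ measures how much the left multiplications can lower the order of determinacy. The answer turns out to be very different for $p=2$ and for $p\ge3$.

\subsection{Contents of the paper}
In \S\ref{Sec.Results} we state the results, discuss their sharpness and compare them with earlier work. In \S\ref{Sec.Background} we recall the theorems that we use and prove three lemmas on the kernel of $A$. The proofs and examples occupy \S\ref{Sec.Proofs}.

\section{The main results}\label{Sec.Results}

\subsection{Notations and conventions}
Throughout,
\[
c:=n-m,\qquad I_j:=I_j(A),\quad I_0:=R,\qquad M:=\coker(A),\qquad N:=\coker(A^t).
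\]
We write $J$ for the ideal generated by the entries of all vectors in $\ker(A)\subseteq R^n$. The length of a module is denoted by $\ell$, the standard basis vectors by $e_i$, and the matrix units by $e_{ij}$. The unit ideal has infinite grade and height.

\subsection{The criteria for $G_{lr}$}

\begin{Theorem}\label{Thm.Main}
Let $A\in\Mat_{m\times n}(R)$.
\begin{enumerate}
\item For any ring $R$ one has $\ca\subseteq\bigcap_{j=1}^m(I_j:I_{j-1})$.
\item If $R$ is Noetherian, $c\le1$ and $\grade I_m\ge c+1$, then $\ca=I_m:I_{m-1}$.
\item If $R$ is Noetherian, $c\ge2$ and $\grade I_m\ge3$, then
\[
\ca^{\,c^2-1}\subseteq\overline{I_m}.
\]
\item If, in addition to the assumptions of (3), $R$ is regular and contains $\Q$, then
\[
\overline{\ca^{\,2c+1}}\ \subseteq\ \ac(A)\ \subseteq\ \ca.
\]
\end{enumerate}
\end{Theorem}

In \cite[Remark 4.1]{BK} the inclusion $\ca\subseteq\overline{I_m:I_{m-1}}$ is mentioned as a desirable strengthening of \eqref{Eq.BK}. Part (1) proves it, without the closure.

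Part (1) also gives $\ca^m\subseteq I_m\subseteq\ac(A)$. In grade two the exponent $m$ cannot be lowered, even for $c=1$ (Example \ref{Ex.Band}). The point of parts (3) and (4), our principal results, is that from grade three on the exponent does not depend on $m$.

Over power series rings there is also an exponent that depends on neither $m$ nor $n$.

\begin{Theorem}\label{Thm.SizeFree}
Let $R=\Bbbk[[x_1,\dots,x_p]]$, with $\operatorname{char}\Bbbk=0$ and $p\ge3$. Suppose $0<\ell(M)<\infty$.
\begin{enumerate}
\item For every ideal $\cq\subseteq\ca$ generated by a system of parameters,
\[
(p-2)\,\ell(T^1_A)\le(c^2-1)\,\ell(R/\cq).
\]
\item If $\cm^k\subseteq\ca$, then $\ca^{\,(p+1)(k-1)+2}\subseteq\ac(A)$.
\end{enumerate}
\end{Theorem}

In dimension two, for arbitrary $c$, an explicit ideal determines $\ca$ up to a cube.

\begin{Proposition}\label{Prop.Dim2}
Let $R$ be regular local of dimension two and $0<\ell(M)<\infty$. Put
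\[
\cd:=(\ac(A):J)\cap(J:\operatorname{Fitt}_2(J)).
\]
Then $\cd^3\subseteq\ca$ and $\ca^3\subseteq\cd$.
\end{Proposition}

\subsection{Applications to finite determinacy}

\begin{Corollary}\label{Cor.Determinacy}
Let $R=\Bbbk[[x_1,\dots,x_p]]$, with $\operatorname{char}\Bbbk=0$. Let $A\in\Mat_{m\times n}(\cm)$ be finitely determined, and put $d:=\ord_{G_{lr}}(A)$.
\begin{enumerate}
\item If $p=2$, then $\frac13\lo(\cd)-1\le d\le3\lo(\cd)$. If moreover $c=1$, then
\[
\lo(I_m:I_{m-1})-1\le d\le\lo(I_m:I_{m-1}).
\]
\item If $p\ge3$, then
\[
d\le\ord_{G_r}(A)\le\lo(\ac(A))\le(d+1)\cdot\min\{2c+1,\ (p+1)d+2\}.
\]
\end{enumerate}
\end{Corollary}

For $p=2$ no function of $c$ and $d$ bounds $\ord_{G_r}(A)$, see Example \ref{Ex.Band}.

\subsection{The criteria for $G_{congr}$}
Let $A$ be a symmetric (respectively, skew-symmetric) $m\times m$ matrix, $m\ge2$. Its tangent module is the module of all such matrices modulo $\{UA+AU^t\}$. Denote the annihilator of this module by $\ca_{congr}$. For skew-symmetric $A$ and even $j$, let $\Pf_j$ be the ideal of Pfaffians of the principal $j\times j$ submatrices, with $\Pf_0=R$.

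\begin{Theorem}\label{Thm.Congr}
Let $R$ be a Noetherian ring in which $2$ is invertible.
\begin{enumerate}
\item If $A$ is symmetric and $\det A$ is not a zero divisor, then $\ca_{congr}=I_m:I_{m-1}$.
\item If $A$ is skew-symmetric, $m$ is even and $\det A$ is not a zero divisor, then $\ca_{congr}=\Pf_m:\Pf_{m-2}$.
\item If $A$ is skew-symmetric, $m$ is odd and $\grade\Pf_{m-1}\ge3$, then $\ca_{congr}=\Pf_{m-1}:\Pf_{m-3}$.
\end{enumerate}
\end{Theorem}

In the expected grade these equalities replace the two-sided bounds of \cite[Theorem 2.4]{BK}.

\subsection{Remarks}
\subsubsection{Sharpness}
By Example \ref{Ex.Band}, the formula of Theorem \ref{Thm.Main}(2) fails for every $c\ge2$, and in grade two there is no exponent independent of $m$. Example \ref{Ex.Rigid} attains both bounds of Theorem \ref{Thm.SizeFree}, with $k=1$, for every $p\ge3$.

\subsubsection{What remains open}
We do not claim that the exponents $c^2-1$ and $2c+1$ are optimal. The strongest form of Theorem \ref{Thm.Main}(4) would have an absolute constant in place of $2c+1$. We neither prove nor disprove this. By Example \ref{Ex.Rigid}, such a constant would be at least $2$.

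\subsection{Relation to earlier work}
The sequels \cite{BK2,Kerner} of \cite{BK} treat groups that include ring automorphisms. The papers \cite{GP,Svoray} treat criteria of finite determinacy in arbitrary characteristic. For $G_{lr}$ itself we know of no general bounds better than \eqref{Eq.BK}.

Theorem \ref{Thm.Main}(2) and Theorem \ref{Thm.Congr}(3) use the classical correspondence between first order deformations of a Hilbert--Burch or Pfaffian ideal and those of its matrix, see \cite{Ellingsrud,KMR}.

If $A^t$ is injective, then $T^1_A=\Ext^1_R(N,N)$ and $M=\Ext^1_R(N,R)$. Thus Theorem \ref{Thm.Main}(4) compares the annihilators of these two modules, for $N$ reflexive of rank $c$ and projective dimension one. It is a quantitative relative of the criteria of Auslander, Luk--Yau, Kempf and Huneke--Wiegand, which deduce freeness from the vanishing of cohomology of the endomorphisms, see \cite{HW,ACS}. A different comparison of annihilators of self-extensions is studied in \cite{Esentepe}. The ideal considered there annihilates $\Ext^1_R(N,R)$ by definition.

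Two of our techniques are borrowed. Obtaining integral dependence from height conditions on a complex goes back to Rees, Katz and Hochster--Huneke, see \cite{Katz,HH}. Applying a vanishing theorem on a projective bundle, with a multiplier ideal, follows the proofs of the Griffiths and Skoda theorems in \cite{Lazarsfeld}.

\section{Background and Preparations}\label{Sec.Background}

\subsection{Determinantal ideals and exact complexes}\label{Sec.Det}
We use the following standard facts, see \cite[\S20]{Eisenbud} and \cite{BE}.

One has $I_m\subseteq\ac(A)$. The module $T^1_A=M\otimes N$ is the cokernel of the map $M^m\to M^n$ given by $A^t$. Its formation commutes with any base change $R\to S$, so the image of $\ca$ annihilates the tangent module of $A$ over $S$.

Let $R$ be Noetherian. If $I_m\ne R$, then $\grade I_m\le c+1$. If $\grade I_m=c+1\ge2$, then $\ac(A)=I_m$.

If $c=1$, let $q$ be the column of signed maximal minors of $A$. If $A$ is skew-symmetric of odd size, let $q$ be the column of signed submaximal Pfaffians. In both cases $Aq=0$, over any ring. Suppose $R$ is Noetherian and the entries of $q$ generate an ideal of grade at least $2$ in the first case, and at least $3$ in the second. Then the Hilbert--Burch and Buchsbaum--Eisenbud complexes are exact. In particular,
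\begin{equation}\label{Eq.Exact}
\text{every row $\nu$ with $\nu q=0$ is an $R$-linear combination of the rows of $A$.}
\end{equation}

\subsection{Integral closure and big Cohen--Macaulay algebras}\label{Sec.BCM}
In a Noetherian ring, integral dependence on an ideal can be tested after localization, after completion, and modulo the minimal primes. In a Noetherian domain it can be tested on the discrete valuation rings between the ring and its fraction field. See \cite[Chapters 1, 6]{HS}.

Every complete Noetherian local domain $(S,\mathfrak n)$ has a big Cohen--Macaulay algebra $\cB$, by \cite{HH,Andre}. This means that $\mathfrak n\cB\ne\cB$ and every system of parameters of $S$ is a regular sequence on $\cB$. For every ideal $I\subseteq S$,
\begin{equation}\label{Eq.Solid}
I\cB\cap S\subseteq\overline I.
\end{equation}
Indeed, $H^{\dim S}_{\mathfrak n}(\cB)\ne0$, so by \cite[Corollary 2.4]{Hochster} there is an $S$-linear map $\theta:\cB\to S$ with $\theta(1)\ne0$. If $g\in I\cB\cap S$, then $\theta(1)g^j\in I^j$ for all $j$, whence $g\in\overline I$.

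\subsection{The vanishing theorem}
We need the following case of relative Kawamata--Viehweg vanishing.

\begin{Theorem}[{\cite[Theorem A]{Murayama}}]\label{Thm.KV}
Let $R\supseteq\Q$ be a complete regular local ring. Let $W$ be a regular integral scheme, proper and surjective over $\operatorname{Spec}R$. Let $L$ be a Cartier divisor on $W$ with $L\sim_\Q K_W+L'+\Delta$. Suppose that $L'$ is nef and big over $R$, and that $\Delta$ is effective, has simple normal crossings support and satisfies $\lfloor\Delta\rfloor=0$. Then $H^i(W,\cO_W(L))=0$ for $i>0$.
\end{Theorem}

\subsection{Endomorphisms of the kernel}
For an $R$-algebra $S$ put $Z_S:=\ker(A:S^n\to S^m)$. Define
\[
\Lambda:=\{V\in\Mat_{n\times n}(R)\mid AV=UA\text{ for some }U\in\Mat_{m\times m}(R)\}.
\]
Every $V\in\Lambda$ maps $Z_S$ to itself.

\begin{Lemma}\label{Lem.End}
If $Z_S$ is a direct summand of $S^n$, then the $S$-span of the image of $\Lambda$ in $\End_S(Z_S)$ contains $\ca\cdot\End_S(Z_S)$.
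\end{Lemma}

\begin{proof}
Put $\mathsf d(U,V):=AV-UA$, so that $T^1_A=\coker(\mathsf d)$. Let $f\in\ca$. Since $\Mat_{m\times n}(R)$ is free, there is an $R$-linear map $h$ with $\mathsf dh=f\cdot\mathrm{id}$. Then $f\cdot\mathrm{id}-h\mathsf d$ takes values in $\ker(\mathsf d)$.

Compose a given endomorphism of $Z_S$ with a projection $S^n\to Z_S$. This gives $V_0\in\Mat_{n\times n}(S)$ with $AV_0=0$. The map $(f\cdot\mathrm{id}-h\mathsf d)\otimes S$ sends $(0,V_0)$ to $(0,fV_0)$. Hence $fV_0$ is an $S$-linear combination of elements of $\Lambda$.
\end{proof}

\subsection{Linear forms on the kernel}
Suppose $A$ has rank $m$ over a domain $S$ with fraction field $\F$. Write $(A;\nu_1;\dots;\nu_c)$ for the square matrix obtained by appending rows $\nu_i$ to $A$. Define $\omega\in\bigwedge^cS^n$ by
\[
(\nu_1\wedge\dots\wedge\nu_c)(\omega)=\det(A;\nu_1;\dots;\nu_c).
\]
The coordinates of $\omega$ are the signed maximal minors of $A$, and $\omega$ spans the line $\bigwedge^cZ_\F$. For $y_i\in Z_\F$ define $[y_1,\dots,y_c]\in\F$ by $y_1\wedge\dots\wedge y_c=[y_1,\dots,y_c]\,\omega$.

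\begin{Lemma}\label{Lem.Forms}
Let $S$ be an excellent normal domain in which $I_mS$ has height at least $3$.
\begin{enumerate}
\item If $y_1,\dots,y_c\in Z_S$, then $[y_1,\dots,y_c]\in S$.
\item If $\psi_1,\dots,\psi_c\in\Hom_S(Z_S,S)$, then $\delta:=(\psi_1\wedge\dots\wedge\psi_c)(\omega)$ lies in $\overline{I_mS}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $[y_1,\dots,y_c]\cdot I_mS\subseteq S$. So this element lies in the localization of $S$ at every prime of height one, hence in $S$.

(2) For $x\in I_mS$ choose a matrix $C$ with $AC=x\one$. Then $x\one-CA$ maps $S^n$ to $Z_S$ and is multiplication by $x$ on $Z_S$. So for $\psi\in\Hom_S(Z_S,S)$ the row $\psi\circ(x\one-CA)$ extends $x\psi$. It follows that $x^c\delta\in S$. As in (1), we get $\delta\in S$.

To prove integral dependence we may localize, and assume that $S$ is local and $I_mS\ne S$. The completion $\widehat S$ is a domain. Let $\cB$ be a big Cohen--Macaulay algebra of $\widehat S$. Choose $x_1,x_2,x_3\in I_mS$ that form part of a system of parameters, and matrices $C_j$ with $AC_j=x_j\one$. For $\psi$ as above, define rows over $S$:
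\[
\nu_j:=\psi\circ(x_j\one-C_jA),\qquad w_{jk}:=\psi\circ(x_jC_k-x_kC_j).
\]
The second definition makes sense because $A(x_jC_k-x_kC_j)=0$. These rows satisfy
\[
x_k\nu_j-x_j\nu_k=w_{jk}A,\qquad x_1w_{23}-x_2w_{13}+x_3w_{12}=0.
\]
The Koszul complex of $x_1,x_2,x_3$ on $\cB$ is acyclic. The second relation therefore gives rows $b_j$ over $\cB$ with $w_{jk}=x_jb_k-x_kb_j$. The first relation becomes $x_k(\nu_j+b_jA)=x_j(\nu_k+b_kA)$. By acyclicity again, there is a row $\nu$ over $\cB$ with $\nu_j+b_jA=x_j\nu$ for all $j$.

Do this for each $\psi_i$, and mark the resulting rows by the superscript $(i)$. In $\cB$ we obtain
\[
x_1^c\,\delta=\det(A;\nu_1^{(1)};\dots;\nu_1^{(c)})=x_1^c\det(A;\nu^{(1)};\dots;\nu^{(c)}).
\]
Cancelling $x_1^c$ gives $\delta\in I_m\cB$. Now apply \eqref{Eq.Solid}.
\end{proof}

\subsection{The ideal $J$}

\begin{Lemma}\label{Lem.J}
\begin{enumerate}
\item $\ca\cdot J\subseteq\ac(A)$.
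\item Let $R=\Bbbk[[x_1,\dots,x_p]]$ with $\operatorname{char}\Bbbk=0$. If $J\not\subseteq\cm^{s+1}$, then $\ca^s\subseteq J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $f\in\ca$ and $Ay=0$.

(1) Write $fe_{ij}=UA+AV$ and apply both sides to $y$. We get $fy_je_i=AVy\in\im(A)$ for all $i,j$.

(2) Let $\partial$ be a partial derivative. Write $f\,\partial A=UA+AV$. Then
\[
0=f\,\partial(Ay)=A(Vy+f\,\partial y),
\]
so the entries of $f\,\partial y$ lie in $J$. By the Leibniz rule, $\ca\cdot\partial J\subseteq J$.

Suppose $\ca^jg\subseteq J$ for some $g\in R$ and $j\ge0$. For $h\in\ca^j$ we have $f\,\partial h\in\ca^j$. Therefore $fh\,\partial g=f\,\partial(hg)-(f\,\partial h)g\in J$, which shows $\ca^{j+1}\partial g\subseteq J$.

Now start from $g\in J\setminus\cm^{s+1}$ and $j=0$. Some derivative of $g$ of order at most $s$ is a unit, hence $\ca^s\subseteq J$.
\end{proof}

\section{Proofs, examples and corollaries}\label{Sec.Proofs}

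\subsection{The upper bound and the cases of equality}\label{Sec.Upper}

\begin{proof}[Proof of Theorem \ref{Thm.Main}(1)]
Let $f\in\ca$ and write $fe_{ab}=UA+AV$. Over $R[\epsilon]$, with $\epsilon^2=0$,
\[
A+\epsilon fe_{ab}=(\one+\epsilon U)A(\one+\epsilon V).
\]
Hence $I_j(A+\epsilon fe_{ab})=I_jR[\epsilon]$. Any minor $\delta$ of size $j-1$ is, up to sign, the cofactor of some entry $(a,b)$ in a minor $\Delta$ of size $j$. Then $\Delta\pm\epsilon f\delta\in I_jR[\epsilon]$, so $f\delta\in I_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.Main}(2)]
Let $f\in I_m:I_{m-1}$. By part (1) it is enough to show $f\in\ca$.

If $c=0$, then $fA^{-1}=f\operatorname{adj}(A)/\det A$ has entries in $R$. So $f\in\ac(A)\subseteq\ca$.

Let $c=1$ and take any $B\in\Mat_{m\times n}(R)$. The column of signed maximal minors of $A+\epsilon fB$ is $q+\epsilon q'$, where the entries of $q'$ lie in $fI_{m-1}\subseteq I_m$. Thus $q'=Vq$ for some matrix $V$. The identity $(A+\epsilon fB)(q+\epsilon Vq)=0$ gives $(fB+AV)q=0$. By \eqref{Eq.Exact}, $fB+AV=UA$ for some $U$. Hence $f\in\ca$.
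\end{proof}

\subsection{Integral dependence in grade three}
We construct linear forms on the kernel of $A$ from the eigenvectors of a generic element of $\Lambda$. They exist over a finite extension, where Lemma \ref{Lem.Forms} still applies.

\begin{proof}[Proof of Theorem \ref{Thm.Main}(3)]
\emph{Step 1: reductions.}
By \S\ref{Sec.BCM} we may assume that $R$ is complete local and $I_m\ne R$. Let $\mathfrak p$ be a minimal prime, and let $\mathfrak P\supseteq\mathfrak p+I_m$ be a prime. By \cite[Proposition 1.2.13]{BH}, $\dim(R/\mathfrak p)_{\mathfrak P}\ge\operatorname{depth}R_{\mathfrak P}\ge3$. So it suffices to treat a complete local domain $R$ in which $I_m$ has height at least $3$.

Let $\F$ be the fraction field of $R$. Let $R\subseteq\cO\subset\F$ be a discrete valuation ring, with valuation $v$, and let $0\ne f\in\ca$. We must prove
\begin{equation}\label{Eq.Goal}
v(I_m)\le(c^2-1)\,v(f).
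\end{equation}
The module $Z_\cO$ is a free direct summand of $\cO^n$, of rank $c$. Fix a basis of it, and write vectors, linear forms and endomorphisms of the kernel in this basis.

\emph{Step 2: generic endomorphisms.}
Choose generators $V_l$ of the $R$-module $\Lambda$ and indeterminates $t=(t_{jl})$. Put
\[
u_j:=\sum_lt_{jl}V_l,\qquad j=0,\dots,c-1.
\]
On the kernel these act as $c\times c$ matrices over $\cO[t]$. Let $\Omega$ be an algebraic closure of $\F(t)$, and let $\widetilde\cO$ be the integral closure of $\cO[t]$ in $\Omega$.

Extend $v$ to an algebraic closure of $\F$, with valuation ring $\cO'$. Choose $\gamma_1,\dots,\gamma_c\in\cO'$ with distinct residues. Let $\Pi$ be the permutation matrix of a cycle of length $c$. By Lemma \ref{Lem.End} there is an $\cO$-algebra homomorphism $\sigma:\cO[t]\to\cO'$ with
\[
\sigma(u_0)=f\operatorname{diag}(\gamma_1,\dots,\gamma_c),\qquad\sigma(u_j)=f\,\Pi^j\quad(1\le j<c).
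\]
The ring $\cO'$ is integrally closed and its fraction field is algebraically closed. So $\sigma$ extends to a homomorphism $\sigma:\widetilde\cO\to\cO'$.

Number the eigenvalues $\lambda_i\in\widetilde\cO$ of $u_0$ so that $\sigma(\lambda_i)=f\gamma_i$. In particular they are distinct. Hence each matrix
\[
Q_i:=\prod_{j\ne i}(u_0-\lambda_j\one)\in\Mat_{c\times c}(\widetilde\cO)
\]
has rank one. Write $Q_i=s_i\phi_i$, with a column $s_i$ and a row $\phi_i$ over $\Omega$. Define
\[
\Theta:=\det(\phi_1;\dots;\phi_c)^c\cdot\prod_{i=1}^c\det(s_i,u_1s_i,\dots,u_{c-1}s_i).
\]

\emph{Step 3: the specialization of $\Theta$.}
The expression for $\Theta$ is homogeneous of degree $c$ in each $s_i$ and in each $\phi_i$. It is therefore a universal polynomial, with integer coefficients, in the entries of the matrices $s_i\phi_i=Q_i$ and $u_j$. Thus $\Theta\in\widetilde\cO$, and $\sigma(\Theta)$ can be computed from any factorizations of the matrices $\sigma(Q_i)$ into a column and a row.

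We have $\sigma(Q_i)=e_i\cdot(\varepsilon_if^{c-1}e_i^t)$, where $\varepsilon_i=\prod_{j\ne i}(\gamma_i-\gamma_j)$ is a unit. Hence
\begin{equation}\label{Eq.Theta}
v(\sigma(\Theta))=\big(c^2(c-1)+c(c-1)\big)v(f)=c(c^2-1)\,v(f).
\end{equation}

\emph{Step 4: a root of $\Theta$ is integral over $I_m$.}
Consider the form $\alpha(y):=[y,u_1y,\dots,u_{c-1}y]$ of degree $c$ on $Z_\Omega$. Choose $c$-th roots and put $\psi_i:=\alpha(s_i)^{1/c}\phi_i$.

Take a finite extension of $\F(t)$ inside $\Omega$ containing these roots, the $\lambda_i$, and the entries of all $s_i,\phi_i$. Let $S\subseteq\widetilde\cO$ be the integral closure of $R[t]$ in this extension. Since $R$ is excellent, $S$ is an excellent normal domain, finite over $R[t]$. By the dimension formula, $I_mS$ has height at least $3$.

The operators $u_j$ and $Q_i$ preserve $Z_S$, since they are polynomials over $S$ in elements of $\Lambda$. So for $y\in Z_S$, Lemma \ref{Lem.Forms}(1) gives
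\[
\psi_i(y)^c=\alpha\big(\phi_i(y)s_i\big)=\alpha(Q_iy)\in S.
\]
As $S$ is normal, $\psi_i(y)\in S$. By Lemma \ref{Lem.Forms}(2), the element $\delta:=(\psi_1\wedge\dots\wedge\psi_c)(\omega)$ lies in $\overline{I_mS}$. Therefore $v(\sigma(\delta))\ge v(I_m)$.

In the chosen basis of the kernel, write $\omega=w\,e_1\wedge\dots\wedge e_c$. Then
\[
\alpha(s_i)=w^{-1}\det(s_i,u_1s_i,\dots,u_{c-1}s_i),\qquad(\phi_1\wedge\dots\wedge\phi_c)(\omega)=w\det(\phi_1;\dots;\phi_c).
\]
So $\delta^c=\Theta$, and \eqref{Eq.Goal} follows from \eqref{Eq.Theta}.
\end{proof}

\subsection{Regular rings}

\begin{proof}[Proof of Theorem \ref{Thm.Main}(4)]
We prove the first inclusion; the second is part of \eqref{Eq.BK}. We may assume that $R$ is complete local and $I_m\ne R$. Pullbacks of divisors are denoted by the same letters.

\emph{Step 1: the kernel as a vector bundle.}
By \cite{Hironaka} there is a projective birational morphism $Y\to\operatorname{Spec}R$, with $Y$ regular, such that
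\[
\ca\,\cO_Y=\cO_Y(-D),\qquad I_m\cO_Y=\cO_Y(-F)
\]
for effective divisors $D,F$. Let $K_Y$ be the relative canonical divisor. It is effective and exceptional, so $H^0(Y,\cO_Y(K_Y))=R$. By part (3),
\begin{equation}\label{Eq.F}
F\le(c^2-1)D.
\end{equation}

Near each point of $Y$, the determinant of some $m\times m$ block $A'$ of $A$ generates $I_m\cO_Y$. By Cramer's rule, the columns of $A'$ form a basis of $\cI:=\im(A:\cO_Y^n\to\cO_Y^m)$ there. We get an exact sequence of vector bundles
\begin{equation}\label{Eq.Sequence}
0\to\cZ\to\cO_Y^n\xrightarrow{A}\cI\to0,\qquad\operatorname{rank}\cZ=c,\quad\det\cZ\cong\cO_Y(F).
\end{equation}
For $f\in\ca$, the matrix $f(A')^{-1}$ is regular near the given point, by part (1). Hence
\begin{equation}\label{Eq.Image}
\cO_Y(-D)^m\subseteq\cI.
\end{equation}

\emph{Step 2: anticanonical sections.}
Let $P:=\operatorname{Proj}\operatorname{Sym}\cZ\to Y$. Let $\xi$ be a divisor of $\cO_P(1)$; the direct image of this line bundle is $\cZ$. The relative anticanonical class is
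\[
\eta:=-K_{P/Y}\sim c\,\xi-F.
\]
Endomorphisms of $\cZ$ induce vertical vector fields on $P$, and these generate the tangent bundle $T_{P/Y}$. By Lemma \ref{Lem.End}, the global vector fields induced by $\Lambda$ generate a subsheaf containing $T_{P/Y}(-D)$. Their wedge products of length $c-1$ are global sections of $\cO_P(\eta)$. So the base ideal $\mathfrak b$ of $\cO_P(\eta)$ contains $\cO_P(-(c-1)D)$.

Take a log resolution $W\to P$, so that $\mathfrak b\cO_W=\cO_W(-E)$ and $E+F$ has simple normal crossings support. Then
\begin{equation}\label{Eq.E}
0\le E\le(c-1)D.
\end{equation}
The divisor $\eta-E$ is globally generated, hence nef over $R$. On the generic fibre over $R$ it is the pullback of $\cO_{\mathbb P^{c-1}}(c)$, hence it is big over $R$.

\emph{Step 3: vanishing.}
Put
\[
\Gamma:=\Big(1+\frac1c\Big)E+\frac1cF,\qquad L:=\xi+K_{W/P}+K_Y-\lfloor\Gamma\rfloor.
\]
We have $K_W\sim K_{W/P}+K_Y-\eta$ and $\xi\sim_\Q(\eta+F)/c$. Therefore
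\[
L\sim_\Q K_W+\Big(1+\frac1c\Big)(\eta-E)+(\Gamma-\lfloor\Gamma\rfloor).
\]
By Theorem \ref{Thm.KV}, $H^1(W,\cO_W(L))=0$. Let $\mathcal G$ be the direct image of $\cO_W(L)$ on $Y$. The Leray spectral sequence embeds $H^1(Y,\mathcal G)$ into this group, so $H^1(Y,\mathcal G)=0$.

By \eqref{Eq.F} and \eqref{Eq.E}, $0\le\Gamma\le\frac{2(c^2-1)}cD\le2cD$. Hence
\[
\xi-2cD\le L\le\xi+K_{W/P}+K_Y.
\]
As $K_{W/P}$ is effective and exceptional over $P$, taking direct images gives
$\cZ(-2cD)\subseteq\mathcal G\subseteq\cZ(K_Y)$. It follows that
\begin{equation}\label{Eq.Zero}
H^1(Y,\cZ(-2cD))\to H^1(Y,\cZ(K_Y))\quad\text{is the zero map.}
\end{equation}

\emph{Step 4: lifting.}
Let $g\in\overline{\ca^{2c+1}}$ and $1\le i\le m$. Then $g$ is a section of $\cO_Y(-(2c+1)D)$. By \eqref{Eq.Image}, $ge_i$ is a section of $\cI(-2cD)$. Its image under the connecting map of \eqref{Eq.Sequence} vanishes in $H^1(Y,\cZ(K_Y))$, by \eqref{Eq.Zero}. Therefore $ge_i=Ay$ for some $y\in H^0(Y,\cO_Y(K_Y))^n=R^n$. Thus $g\in\ac(A)$.
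\end{proof}

\subsection{Bounds independent of the size}

\begin{proof}[Proof of Theorem \ref{Thm.SizeFree}]
Note that $c\ge p-1\ge2$. Put $\tau:=\ell(T^1_A)$.

(1) Consider the complex, in degrees $-1,0,1$,
\[
\Mat_{n\times m}(R)\xrightarrow{X\mapsto(AX,XA)}\Mat_{m\times m}(R)\oplus\Mat_{n\times n}(R)\xrightarrow{\ \mathsf d\ }\Mat_{m\times n}(R),
\]
where $\mathsf d(U,V)=AV-UA$. Pair the outer terms by the trace, and give the middle term the form $\operatorname{tr}(VV')-\operatorname{tr}(UU')$. Then the two maps are adjoint.

The element $(\one,\one)$ lies in $\ker(\mathsf d)$, and its square for this form is the unit $c$. Replace the middle term by the orthogonal complement of $(\one,\one)$. We get a self-dual complex $C$ of free modules, of ranks $mn$, $m^2+n^2-1$, $mn$, with $H^1(C)=T^1_A$.

Put $\bar R:=R/\cq$ and $\bar C:=C\otimes\bar R$. Since $\cq$ annihilates $T^1_A$, we have $H^1(\bar C)=T^1_A$. By self-duality, $H^{-1}(\bar C)=\Hom(T^1_A,\bar R)$. This module also has length $\tau$, because $\bar R$ is Artinian Gorenstein. The Euler characteristic of $\bar C$ now gives
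\[
\ell(H^0(\bar C))=(c^2-1)\,\ell(\bar R)+2\tau.
\]

On the other hand, $C^0\to C^1$ is the beginning of a free resolution of $T^1_A$. So $H^0(\bar C)$ surjects onto $\Tor_1^R(T^1_A,\bar R)$. The Koszul complex shows that the latter module is $(T^1_A)^p$. Hence $p\tau\le(c^2-1)\ell(\bar R)+2\tau$, as claimed.

(2) As $T^1_A$ is the cokernel of a map $M^m\to M^n$, we have $c\,\ell(M)\le\tau$. Part (1), with $\cq=(x_1^k,\dots,x_p^k)$, then gives
\begin{equation}\label{Eq.Length}
(p-1)\,\ell(M)\le\frac{p-1}{p-2}\cdot\frac{c^2-1}c\,k^p<2c\,k^p.
\end{equation}

Suppose that $J\subseteq\cq':=(x_1^{2k},x_2^k,\dots,x_p^k)$, and put $R':=R/\cq'$. Then $\ker(A)$ maps to zero in $(R')^n$. So $\Tor_1^R(M,R')$ is the whole kernel of $A\otimes R'$, and
\[
\ell(\Tor_1^R(M,R'))-\ell(M\otimes R')=c\,\ell(R')=2c\,k^p.
\]
But $\Tor_1^R(M,R')$ is a quotient of the kernel of the Koszul differential $M^p\to M$, whose cokernel is $M\otimes R'$. So the left side is at most $(p-1)\ell(M)$. This contradicts \eqref{Eq.Length}.

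Thus $J\not\subseteq\cq'$. Put $s:=(p+1)(k-1)+1$. Since $\cm^{s+1}\subseteq\cq'$, we get $J\not\subseteq\cm^{s+1}$. By Lemma \ref{Lem.J}, $\ca^{s+1}\subseteq\ca J\subseteq\ac(A)$.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Proposition \ref{Prop.Dim2}]
Here $c\ge1$, and $M$ has a resolution $0\to R^c\to R^n\to R^m$. The entries of its first map generate $J$. We have $\Ext^i_R(M,R)=0$ for $i<2$. So dualizing shows that $A^t$ is injective, and gives an embedding
\[
N\subseteq J^{\oplus c}\subseteq R^c,\qquad R^c/N\cong\Ext_R^2(M,R).
\]
The last module is the Matlis dual of $M$, so its annihilator is $\ac(A)$. In particular, $J$ is $\cm$-primary or equal to $R$.

Put $\mathfrak e:=\ac(A):J$ and $\mathfrak h:=J:\operatorname{Fitt}_2(J)$. Theorem \ref{Thm.Main}(2), applied to a Hilbert--Burch matrix of $J$, gives $\mathfrak h=\ann\Ext^1_R(J,J)$. This equality also holds for $J=R$.

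If $f\in\mathfrak e$, then $fJ^{\oplus c}\subseteq N\subseteq J^{\oplus c}$. So multiplication by $f$ on either of the modules $N$, $J^{\oplus c}$ factors through the other. Use this in both arguments of $\Ext^1$. Since $T^1_A=\Ext^1_R(N,N)$, we obtain
\[
\mathfrak e^2\mathfrak h\subseteq\ca,\qquad\mathfrak e^2\ca\subseteq\mathfrak h.
\]
By Lemma \ref{Lem.J}(1), $\ca\subseteq\mathfrak e$. As $\cd=\mathfrak e\cap\mathfrak h$, both claims follow.
\end{proof}

\subsection{Finite determinacy and examples}

\begin{proof}[Proof of Corollary \ref{Cor.Determinacy}]
Part (1) follows from \eqref{Eq.Orders}, Proposition \ref{Prop.Dim2} and Theorem \ref{Thm.Main}(2).

In part (2), the first two inequalities follow from $G_r\subseteq G_{lr}$ and \eqref{Eq.Orders}. For the last one, note that $\grade I_m=p\ge3$, hence $c\ge2$. Also $\cm^{d+1}\subseteq\ca$, by \eqref{Eq.Orders}. Now apply Theorem \ref{Thm.Main}(4), and Theorem \ref{Thm.SizeFree}(2) with $k=d+1$.
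\end{proof}

In both examples below $R=\Bbbk[[x_1,\dots,x_p]]$ and $\operatorname{char}\Bbbk=0$.

\begin{Example}\label{Ex.Band}
For $p\ge2$ take the $m\times(m+p-1)$ band matrix
\[
A=\begin{pmatrix}
x_1&\cdots&x_p&&\\
&\ddots&&\ddots&\\
&&x_1&\cdots&x_p
\end{pmatrix}.
\]
It is well known that $I_j=\cm^j$ for $j\le m$. Hence $\ac(A)=\cm^m$, by \S\ref{Sec.Det}. The bounds \eqref{Eq.BK} say only that $\cm^m\subseteq\ca\subseteq\cm$. The resulting lower bound on $\ord_{G_{lr}}(A)$ is $0$.

For $p=2$, Theorem \ref{Thm.Main}(2) gives $\ca=\cm$. So the least power of $\ca$ contained in $\ac(A)=\overline{I_m}$ is $\ca^m$. Here $\ord_{G_{lr}}(A)\le1$, while $\ord_{G_r}(A)\ge m-1$.

For $p\ge3$, Theorem \ref{Thm.Main}(4) gives $\ca^{2p-1}\subseteq\cm^m$. Therefore
\[
\ca\subseteq\cm^{\lceil m/(2p-1)\rceil},\qquad\frac m{2p-1}-1\le\ord_{G_{lr}}(A)\le m.
\]
In particular, $\ca\ne I_m:I_{m-1}$ for $m\ge2p$, although $I_m$ has the expected grade.
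\end{Example}

\begin{Example}\label{Ex.Rigid}
For $p\ge3$ let $A$ be the $p\times(p^2-1)$ matrix with columns $x_ie_j$ (for $i\ne j$) and $x_ie_i-x_1e_1$ (for $i\ge2$). Then $M$ is the Matlis dual of $R/\cm^2$, so $\ac(A)=\cm^2$.

The Matlis dual of $T^1_A$ is the kernel of $A\otimes R/\cm^2$. The columns of $A$ are linear and $\Bbbk$-linearly independent, so this kernel is $(\cm/\cm^2)^n$. Hence $\ca=\cm$ and $\ell(T^1_A)=p(p^2-1)$.

Thus the exponent $2$, given by Theorem \ref{Thm.SizeFree}(2) for $k=1$, cannot be lowered. Moreover $c=p^2-p-1$, so $c^2-1=(p-2)\,p\,(p^2-1)$. Hence Theorem \ref{Thm.SizeFree}(1) is an equality for $\cq=\cm$.
\end{Example}

\subsection{(Skew-)symmetric matrices}

\begin{proof}[Proof of Theorem \ref{Thm.Congr}]
\emph{The inclusions $\subseteq$.} Let $f\in\ca_{congr}$ and $B=e_{ab}\pm e_{ba}$, with the same symmetry as $A$. Then $A+\epsilon fB$ is congruent to $A$ over $R[\epsilon]$. So it has the same determinantal and Pfaffian ideals.

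In the symmetric case, the coefficient of $\epsilon$ in the determinant is $2f$ times the cofactor of $(a,b)$. In the skew-symmetric case, take a principal Pfaffian containing the indices $a\ne b$. Its coefficient of $\epsilon$ is $\pm f$ times the Pfaffian with $a,b$ omitted. As in \S\ref{Sec.Upper}, this gives all three inclusions.

\emph{The inclusions $\supseteq$.} Let $f$ lie in the stated colon ideal, and let $B$ be any matrix with the same symmetry as $A$.

In cases (1) and (2) the matrix $fA^{-1}$ has entries in $R$. This follows from the adjugate formula and its Pfaffian analogue. So $fB=WA$ for some $W$. Transposing gives $fB=AW^t$, hence $fB=\frac12(WA+AW^t)$.

In case (3) argue as in the proof of Theorem \ref{Thm.Main}(2), with $q$ the column of signed submaximal Pfaffians. This gives $V$ with $(fB+AV)q=0$. The matrix $B':=fB+AV+V^tA$ is skew-symmetric and satisfies $B'q=0$. By \eqref{Eq.Exact}, $B'=WA$ for some $W$. Transposing gives $B'=AW^t$. Therefore $fB=UA+AU^t$, with $U=\frac12W-V^t$.
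\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. 127 (2018), 71--93.

\bibitem{ACS} M. Asgharzadeh, O. Celikbas, A. Sadeghi, \emph{A study of the cohomological rigidity property}, arXiv:2009.06481.

\bibitem{BK} G. Belitskii, D. Kerner, \emph{Finite determinacy of matrices over local rings. Tangent modules to the miniversal deformation for $R$-linear group actions}, arXiv:1501.07168.

\bibitem{BK2} G. Belitskii, D. Kerner, \emph{Finite determinacy of matrices over local rings. II. Tangent modules to the miniversal deformations for group-actions involving the ring automorphisms}, arXiv:1604.06247.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{BE} D. A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

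\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.

\bibitem{Ellingsrud} G. Ellingsrud, \emph{Sur le sch\'ema de Hilbert des vari\'et\'es de codimension 2 dans $\mathbb P^e$ \`a c\^one de Cohen--Macaulay}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 423--431.

\bibitem{Esentepe} \"O. Esentepe, \emph{Auslander--Reiten annihilators}, arXiv:2407.19999.

\bibitem{GP} G.-M. Greuel, T. H. Pham, \emph{Finite determinacy of matrices and ideals}, arXiv:1708.02442.

\bibitem{Hironaka} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. 79 (1964), 109--326.

\bibitem{Hochster} M. Hochster, \emph{Solid closure}, Contemp. Math. 159 (1994), 103--172.

\bibitem{HH} M. Hochster, C. Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. 113 (1995), 45--117.

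\bibitem{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem{HW} C. Huneke, R. Wiegand, \emph{Tensor products of modules, rigidity and local cohomology}, Math. Scand. 81 (1997), 161--183.

\bibitem{Katz} D. Katz, \emph{Complexes acyclic up to integral closure}, Math. Proc. Cambridge Philos. Soc. 116 (1994), 401--414.

\bibitem{Kerner} D. Kerner, \emph{Group actions on matrices over local rings. Annihilators of $T^1$-modules for the groups $\mathcal G_{lr}$, $\mathcal G_{congr}$}, arXiv:1904.10790.

\bibitem{KMR} J. O. Kleppe, R. M. Mir\'o-Roig, \emph{The dimension of the Hilbert scheme of Gorenstein codimension 3 subschemes}, J. Pure Appl. Algebra 127 (1998), 73--82.

\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry. II}, Springer, 2004.

\bibitem{Murayama} T. Murayama, \emph{Relative vanishing theorems for $\mathbf Q$-schemes}, arXiv:2101.10397.

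\bibitem{Svoray} Y. Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.

\end{thebibliography}
\end{document}
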